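# A short proof of $\bar d$-continuity for countable Markov shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhullar's theorem states that, on the full shift over a countable alphabet, the Ruelle–Perron–Frobenius measure of a strongly positive recurrent, weakly Hölder potential depends continuously on the potential in Ornstein's $\bar d$-metric. We give an elementary proof from a single distortion estimate. It uses no spectral gap, perturbation theory, entropy or concentration inequality. It also applies to every mixing countable Markov shift and to summable variations.

## 1. The result

Let $(\Sigma,\sigma)$ be a one-sided, topologically mixing Markov shift over a countable alphabet. Write $[u]$ for the cylinder of a word $u$, and $|u|$ for the length of $u$. For invariant probability measures $\mu,\mu'$, the distance $\bar d(\mu,\mu')$ is the infimum of $\pi\{x_0\ne y_0\}$ over their joinings $\pi$.

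For $\psi:\Sigma\to\mathbb R$, put $S_n\psi=\sum_{i<n}\psi\circ\sigma^i$ and
$$\operatorname{var}_n\psi=\sup\{|\psi(x)-\psi(y)|: x_i=y_i\text{ for all }i<n\}.$$
All our potentials satisfy $\sum_{n\ge2}\operatorname{var}_n\psi<\infty$, but $\operatorname{var}_1\psi$ may be infinite. A potential is *$\theta$-weakly Hölder*, for $0<\theta<1$, if $\operatorname{var}_n\psi\le C_\psi\theta^n$ for all $n\ge2$.

Fix a symbol $a$. A *loop* is a word $u$ that starts with $a$ and for which $ua$ is admissible. It is a *first-return loop* if it contains $a$ only once. Let $Z_n(\psi)$ and $Z_n^*(\psi)$ be the sums of $e^{S_n\psi(u^\infty)}$ over the loops and the first-return loops of length $n$, respectively. The Gurevich pressure is $P(\psi)=\lim\frac1n\log Z_n(\psi)$. A potential with $P=P(\psi)<\infty$ is

- *positive recurrent* if $\sum e^{-nP}Z_n(\psi)=\infty$ and $\sum ne^{-nP}Z_n^*(\psi)<\infty$;
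- *strongly positive recurrent* (SPR) if $\limsup\frac1n\log Z_n^*(\psi)<P$.

These notions do not depend on $a$, and SPR implies positive recurrence ([S2]; see [RS, §2.6]). A positive recurrent potential has a Ruelle–Perron–Frobenius (RPF) measure $m_\psi$, recalled in §2.

**Theorem A** (Bhullar [Bh, Theorem 1.1]). *Let $\Sigma$ be the full shift on a countably infinite alphabet. Let $A_\theta$ be the set of $\theta$-weakly Hölder SPR potentials of finite pressure. For every $\phi\in A_\theta$ and $\epsilon>0$ there is $\delta>0$ such that $\bar d(m_\phi,m_\tau)<\epsilon$ whenever $\tau\in A_\theta$ and $\|\phi-\tau\|_\theta<\delta$.*

Here $\|f\|_\theta=\|f\|_\infty+\sup_{n\ge0}\theta^{-n}\operatorname{var}_nf$.

### Previous proofs

The finite-alphabet case is due to Coelho and Quas [CQ]. Bhullar's argument uses the Cyr–Sarig spectral gap theorem [CS], operator-norm estimates on their Banach space, and perturbation theory to compare the normalized potentials. It then adapts the coupling and renewal estimate of [CQ].

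A second route uses transport–entropy inequalities; see [CMU, CK] for finite alphabets. Maxmud [M, Corollary 4.3] obtains
$$\bar d(m_\phi,m_\tau)\le C(\phi)\|\phi-\tau\|_\infty^{1/2}$$
for Hölder potentials on shifts with big images and preimages. The proof combines a Gaussian concentration theorem, the Bobkov–Götze theorem and a formula for relative entropy density. It assumes $\operatorname{var}_1<\infty$ and uses the Gibbs property, so it covers only part of Theorem A.

### What is new

We give a short, elementary proof of the following extension of Theorem A.

**Theorem B.** *Let $\Sigma$ be any topologically mixing countable Markov shift. Let $\phi$ be SPR, and let $\phi_1,\phi_2,\dots$ be positive recurrent with $\|\phi_j-\phi\|_\infty\to0$. Suppose that $\operatorname{var}_n\phi\le\omega_n$ and $\operatorname{var}_n\phi_j\le\omega_n$ for all $j$ and all $n\ge2$, where $\sum_{n\ge2}\omega_n<\infty$. Then $\bar d(m_{\phi_j},m_\phi)\to0$.*

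If Theorem A failed, there would be $\phi_j\in A_\theta$ with $\|\phi_j-\phi\|_\theta\le1/j$ and $\bar d(m_{\phi_j},m_\phi)\ge\epsilon$. This contradicts Theorem B with $\omega_n=(C_\phi+1)\theta^n$. So Theorem B implies Theorem A in full.

The proof rests on two observations. First, the RPF eigenfunction cancels along loops. We can therefore compare the measures without comparing their eigenfunctions, and the ergodic theorem turns this comparison into convergence on cylinders. Second, the measures are uniformly almost Markov, which upgrades convergence on cylinders to $\bar d$-convergence.

The ingredients of the second step are classical. Lemma 3 is a version of Bowen's proof of the weak Bernoulli property [Bo]; see [S3, D] for countable alphabets. Lemma 4 is the usual coupling of blocks separated by gaps, as in [FO, Be]. Both are proved below. Like Theorem A, and unlike [M], our theorem gives no rate.

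## 2. Preliminaries

For probability vectors on a countable set, write $\|\alpha-\alpha'\|=\sum_i(\alpha(i)-\alpha'(i))^+$ for the total variation distance. A maximal coupling of $\alpha$ and $\alpha'$ disagrees with exactly this probability. Dominated convergence gives *Scheffé's lemma*: if $\liminf_k\alpha_k(i)\ge\alpha(i)$ for every $i$, then $\|\alpha-\alpha_k\|\to0$.

For an invariant probability measure $\mu$, let $\mu^{(N)}$ be the law of $N$ consecutive symbols. Consider a block of $p$ symbols followed, after a gap of $k$ symbols, by a block of $N$ symbols. Let $\beta_\mu(p,k,N)$ be the total variation distance between the joint law of the two blocks and $\mu^{(p)}\otimes\mu^{(N)}$.

The proof of Theorem B uses just one result of thermodynamic formalism, the theorem that defines $m_\psi$.

**RPF theorem** (Sarig [S1]; stated in this form in [RS, §2.5]). *Let $\psi$ be positive recurrent with $P(\psi)=0$, and let $Lf(x)=\sum_{\sigma y=x}e^{\psi(y)}f(y)$. There are a continuous function $h>0$ and a measure $\nu$, finite and positive on nonempty cylinders, such that*
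$$Lh=h,\qquad L^*\nu=\nu,\qquad \int h\,d\nu=1,\qquad L^n1_{[u]}\to\nu[u]\,h\ \text{ pointwise}.$$
*The RPF measure $m_\psi=h\nu$ is an invariant probability measure.*

For other values of the pressure, $m_\psi=m_{\psi-P(\psi)}$.

If $|u|=n$, then $L^*\nu=\nu$ gives
$$m_\psi[uw]=\int_{[w]}g_u\,dm_\psi,\qquad g_u(x):=e^{S_n\psi(ux)}\frac{h(ux)}{h(x)},\tag{1}$$
where $g_u(x)=0$ if $ux\notin\Sigma$.

We also recall why $m_\psi$ is mixing. Approximate $h1_{[u]}$ from below by combinations of cylinder indicators. The RPF theorem and Fatou's lemma then give
$$\liminf_n m_\psi([u]\cap\sigma^{-n}[w])=\liminf_n\int_{[w]}L^n(h1_{[u]})\,d\nu\ \ge\ m_\psi[u]\,m_\psi[w].$$
By Scheffé's lemma,
$$\lim_{k\to\infty}\beta_{m_\psi}(p,k,N)=0\quad\text{for fixed }p,N.\tag{2}$$
In particular, $m_\psi$ is ergodic.

## 3. Proof of Theorem B

The definition of pressure gives $|P(\phi_j)-P(\phi)|\le\|\phi_j-\phi\|_\infty$. After subtracting constants, we may therefore assume that all the pressures are zero. Put
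$$m=m_\phi,\qquad m_j=m_{\phi_j},\qquad \delta_j=\|\phi_j-\phi\|_\infty,\qquad \varepsilon_M=3\sum_{n>M}\omega_n,\qquad K=e^{\varepsilon_1}.$$
Then $\delta_j\to0$ and $\varepsilon_M\to0$.

**Lemma 1 (distortion).** *Let $\psi$ be $\phi$ or one of the $\phi_j$, and let $\mu=m_\psi$. For all words $u,v,w$ with $|v|=M\ge1$,*
$$\mu[uvw]\,\mu[v]\ge e^{-\varepsilon_M}\mu[uv]\,\mu[vw].\tag{3}$$
*For every loop $u$ of length $n$,*
$$K^{-1}\mu[a]\,e^{S_n\psi(u^\infty)}\le\mu[ua]\le Ke^{S_n\psi(u^\infty)}.\tag{4}$$

*Proof.* Let $x,y$ agree in their first $M$ symbols, and let $|u|=n$. Then $ux\in\Sigma$ if and only if $uy\in\Sigma$, and in that case
$$|S_n\psi(ux)-S_n\psi(uy)|\le\omega_{M+1}+\dots+\omega_{M+n}\le\varepsilon_M/3.$$
Hence $L^n1_{[a]}(x)\le e^{\varepsilon_M/3}L^n1_{[a]}(y)$. Letting $n\to\infty$ gives $\operatorname{var}_M\log h\le\varepsilon_M/3$. Applying these bounds to the three factors of $g_u$, we get
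$$e^{-\varepsilon_M}g_u(y)\le g_u(x)\le e^{\varepsilon_M}g_u(y).$$

For (3), integrate over $(x,y)\in[vw]\times[v]$ against $\mu\otimes\mu$ and use (1).

For (4), take $M=1$ and $y=u^\infty$. Since $uy=y$, we have $g_u(y)=e^{S_n\psi(u^\infty)}$. Now integrate over $x\in[a]$ and use (1). ∎

**Lemma 2 (convergence on cylinders).** *For every $N$, $\|m_j^{(N)}-m^{(N)}\|\to0$.*

*Proof.* Let $C=K^2/m[a]$. We first show that
$$\limsup_j\int f\,dm_j\le C\int f\,dm\tag{5}$$
for every $N$ and every function $f=f(x_1,\dots,x_N)$ with values in $[0,1]$.

Regard all the measures as stationary processes indexed by $\mathbb Z$. Let $G_R$ be the event that $a$ occurs both in $(-R,0]$ and in $(N,N+R]$. Partition $G_R$ according to the last time $s\le0$ and the first time $t>N$ at which $a$ occurs, together with the word $x_s\dots x_t$. Each piece is a translate of a cylinder $[ua]$, where $u$ is a loop with $|u|\le N+2R$, and $f$ is constant on each piece. Two applications of (4) give $m_j[ua]\le Ce^{|u|\delta_j}m[ua]$. Therefore
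$$\int_{G_R}f\,dm_j\le Ce^{(N+2R)\delta_j}\int f\,dm.$$

By ergodicity, $m_j$-almost surely $a$ occurs infinitely often in both directions. So if $R$ given consecutive positions avoid $a$, they lie in a first-return loop of some length $n>R$. That loop has at most $n$ possible starting positions. By (4),
$$m_j(G_R^c)\le2K\sum_{n>R}nZ_n^*(\phi_j)\le2K\sum_{n>R}ne^{n\delta_j}Z_n^*(\phi).$$
Since $\phi$ is SPR, there is $\eta>0$ with $Z_n^*(\phi)\le e^{-2\eta n}$ for large $n$. For large $R$ and $j$, the last bound is thus at most $2K\sum_{n>R}ne^{-\eta n}$. Letting $j\to\infty$ and then $R\to\infty$ proves (5).

Now fix a word $w$ and apply (5) to
$$f_n=\Big|\frac1n\sum_{i=1}^n1_{[w]}\circ\sigma^i-m[w]\Big|.$$
Since $m_j$ is invariant,
$$\limsup_j\big|m_j[w]-m[w]\big|\le\limsup_j\int f_n\,dm_j\le C\int f_n\,dm.$$
The right side tends to $0$ as $n\to\infty$, by the ergodic theorem for $m$. Scheffé's lemma finishes the proof. ∎

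**Lemma 3 (only the ends of the blocks matter).** *Let $\mu$ be $m$ or one of the $m_j$. If $p,N\ge M\ge1$, then for every $k$,*
$$\beta_\mu(p,k,N)\le2\varepsilon_M+\beta_\mu(M,k,M).$$

*Proof.* For admissible words $u,w$, put $D(u,w)=\sum_{|z|=k}\mu[uzw]/(\mu[u]\mu[w])$. Then
$$\beta_\mu(p,k,N)=\sum_{|u|=p,\ |w|=N}\mu[u]\,\mu[w]\,(1-D(u,w))^+.$$
Let $v$ be the last $M$ symbols of $u$, and let $v'$ be the first $M$ symbols of $w$. Applying (3) at $v$ and then at $v'$ gives
$$\mu[uzw]\ \ge\ e^{-\varepsilon_M}\frac{\mu[u]}{\mu[v]}\,\mu[vzw]\ \ge\ e^{-2\varepsilon_M}\frac{\mu[u]}{\mu[v]}\,\mu[vzv']\,\frac{\mu[w]}{\mu[v']}.$$
Summing over $z$ yields $D(u,w)\ge e^{-2\varepsilon_M}D(v,v')$, and hence
$$(1-D(u,w))^+\le2\varepsilon_M+(1-D(v,v'))^+.$$
Multiply by $\mu[u]\mu[w]$ and sum. By invariance, $(v,v')$ has law $\mu^{(M)}\otimes\mu^{(M)}$ under these weights, which gives the claim. ∎

**Lemma 4 (coupling).** *For any invariant probability measures $\mu,\mu'$ on $\Sigma$ and any $k,N\ge1$,*
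$$\bar d(\mu,\mu')\le\frac kN+\|\mu^{(N)}-\mu'^{(N)}\|+\sup_{p\ge N}\beta_\mu(p,k,N)+\sup_{p\ge N}\beta_{\mu'}(p,k,N).$$

*Proof.* Call the right side $B$. We generate random sequences $x,y$ in rounds. Each round appends to each sequence a gap of $k$ symbols followed by a block of $N$ symbols.

Suppose the words $u,u'$ have been generated so far. Let $\alpha_u$ be the $\mu$-conditional law of the next block given $u$. Define $\alpha'_{u'}$ likewise from $\mu'$. First choose the blocks $(w,w')$ by a maximal coupling of these two laws. Then choose the gaps $z,z'$ independently, with probabilities proportional to $\mu[uzw]$ and $\mu'[u'z'w']$.

Given $(u,u')$, the word $zw$ has probability $\mu[uzw]/\mu[u]$. So $x$ has law $\mu$, and likewise $y$ has law $\mu'$. In each round,
$$\mathbb P(w\ne w')\le\mathbb E\|\alpha_u-\mu^{(N)}\|+\|\mu^{(N)}-\mu'^{(N)}\|+\mathbb E\|\mu'^{(N)}-\alpha'_{u'}\|.$$
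The two expectations vanish in the first round. In later rounds they equal $\beta_\mu(p,k,N)$ and $\beta_{\mu'}(p,k,N)$, where $p=|u|\ge N$. The gaps occupy a fraction at most $k/N$ of the positions. Thus, when $n$ is a multiple of $k+N$, the measure
$$\pi_n=\frac1n\sum_{i<n}\operatorname{law}(\sigma^ix,\sigma^iy)$$
satisfies $\pi_n\{x_0\ne y_0\}\le B$.

All the $\pi_n$ have marginals $\mu$ and $\mu'$. They are therefore tight and have a weak limit point $\pi$. Shifting $\pi_n$ changes it by at most $1/n$ in total variation, so $\pi$ is a joining. Finally, $\{x_0\ne y_0\}$ is open and closed, so $\pi\{x_0\ne y_0\}\le B$. ∎

**End of the proof.** For $N\ge M$, Lemmas 3 and 4 give
$$\bar d(m_j,m)\le\frac kN+\|m_j^{(N)}-m^{(N)}\|+4\varepsilon_M+\beta_{m_j}(M,k,M)+\beta_m(M,k,M).$$
The number $\beta_\mu(M,k,M)$ depends only on $\mu^{(2M+k)}$, and does so continuously in total variation. By Lemma 2,
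$$\limsup_j\bar d(m_j,m)\le\frac kN+4\varepsilon_M+2\beta_m(M,k,M).$$
Let $N\to\infty$, then $k\to\infty$ using (2), and finally $M\to\infty$. This proves Theorem B, and with it Theorem A. ∎

## 4. Why the proof avoids normalized potentials

This section is not needed for the proof. The arXiv version of [Bh] derives Theorem A from two intermediate statements about $g$-functions, in particular $g_\psi=e^{\psi-P(\psi)}h/(h\circ\sigma)$:

1. $\log g_\psi$ depends continuously on $\psi\in A_\theta$ in the uniform norm (Theorem 1.4 there).
2. A $g$-measure depends $\bar d$-continuously on $\log g$ in the uniform norm, for instance when $\sum_{n\ge2}\operatorname{var}_n\log g<\infty$ (Theorems 1.2 and 1.3 there).

Both can fail when $\operatorname{var}_1=\infty$, a case that Theorem A includes.

Take the full shift on $\{0,1,2,\dots\}$, with $a=0$. Let $q_i=2^{-i-1}$, and let $\mathbf e_i$ be the point mass at $i$. Given a strictly positive, positive recurrent stochastic matrix $Q$, put $\phi(x)=\log Q(x_1,x_0)$. Then $\operatorname{var}_2\phi=0$, $P(\phi)=0$ and $g_\phi=e^\phi$. The numbers $Z_n^*(\phi)$ are the first-return probabilities of $0$, and $(m_\phi[i])_i$ is the stationary vector of $Q$.

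**Example 1.** Let $Q(0,\cdot)=q$, and let $Q(i,\cdot)=(1-4^{-i})\mathbf e_{i-1}+4^{-i}q$ for $i\ge1$. The function $V(i)=(3/2)^i$ satisfies $QV(0)=2$ and $QV(i)\le\frac56V(i)$ for $i\ge1$. So the return time to $0$ has an exponential tail, and $\phi$ is SPR.

For $t>0$, the potential $\tau=\phi+t1_{[0]}$ is also SPR, because $Z_n^*(\tau)=e^tZ_n^*(\phi)$ and $0\le P(\tau)\le t$. Its eigenfunction $h$ depends only on $x_0$ and satisfies
$$e^{P(\tau)}h(i)=\sum_bQ(i,b)\,e^{t1_{\{b=0\}}}h(b).$$
Suppose $\log h$ were bounded. Then $e^{P(\tau)}h(i)=h(i-1)+o(1)$, which forces $P(\tau)=0$. Averaging the equation against the stationary vector would then give $(e^t-1)m_\phi[0]h(0)=0$, a contradiction. Hence $\|\log g_\tau-\log g_\phi\|_\infty=\infty$ for every $t>0$, although $\|\tau-\phi\|_\theta=2t$. So statement 1 fails.

**Example 2.** Let $s_i=1/((i+1)\log^2(i+e))$ and $c_i=s_{i+1}/s_i$. Put $Q(i,\cdot)=c_i\mathbf e_{i+1}+(1-c_i)q$. The vector $\rho_n=s_n\sum_{i\le n}q_i/s_i$ is invariant and summable. So $Q$ is positive recurrent, and $0<m_\phi[0]\le1/\sum_i s_i$.

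For $0<t<1$, replace $c_i$ by $c_i^t$ for all $i<n$, and call the resulting potential $\tau$. We have $\inf c_i>0$ and $t\le(1-c_i^t)/(1-c_i)\le1$. Hence $\|\tau-\phi\|_\theta\to0$ as $t\uparrow1$, uniformly in $n$.

The same computation shows that $\tau$ is positive recurrent and that $m_\tau[0]\le1/\sum_{i\le n}s_i^t$. For fixed $t$, this bound tends to $0$ as $n\to\infty$. Since $\bar d(m_\phi,m_\tau)\ge m_\phi[0]-m_\tau[0]$, statement 2 fails. The example also shows that the SPR hypothesis on $\phi$ in Theorems A and B cannot be weakened to positive recurrence.

## References

[Be] H. Berbee, *Random Walks with Stationary Increments and Renewal Theory*, Math. Centre Tracts 112, Amsterdam, 1979.

[Bh] J. Bhullar, $\bar d$-continuity for countable state shifts, *Ergodic Theory Dynam. Systems* 46 (2026), 466–489. Statements and numbering here follow arXiv:2304.05996.

[Bo] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470, Springer, 1975.

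[CK] V. Climenhaga and T. Kumari, Effective uniqueness of the measure of maximal entropy in Ornstein's $\bar d$-metric, arXiv:2608.21703.

[CMU] J.-R. Chazottes, J. Moles and E. Ugalde, Gaussian concentration bound for potentials satisfying Walters condition with subexponential continuity rates, arXiv:1902.07146.

[CQ] Z. Coelho and A. Quas, Criteria for $\bar d$-continuity, *Trans. Amer. Math. Soc.* 350 (1998), 3257–3268.

[CS] V. Cyr and O. Sarig, Spectral gap and transience for Ruelle operators on countable Markov shifts, *Comm. Math. Phys.* 292 (2009), 637–666.

[D] Y. Daon, Bernoullicity of equilibrium measures on countable Markov shifts, *Discrete Contin. Dyn. Syst.* 33 (2013), 4003–4015.

[FO] N. Friedman and D. Ornstein, On isomorphism of weak Bernoulli transformations, *Adv. Math.* 5 (1970), 365–394.

[M] M. Maxmud, Effective intrinsic ergodicity and the transport-entropy inequality: a relation and applications, arXiv:2610.26588.

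[RS] R. Rühr and O. Sarig, Effective intrinsic ergodicity for countable state Markov shifts, *Israel J. Math.* 251 (2022), 679–735; arXiv:2112.01186.

[S1] O. Sarig, Thermodynamic formalism for null recurrent potentials, *Israel J. Math.* 121 (2001), 285–311.

[S2] O. Sarig, Phase transitions for countable Markov shifts, *Comm. Math. Phys.* 217 (2001), 555–577.

[S3] O. Sarig, Bernoulli equilibrium states for surface diffeomorphisms, *J. Mod. Dyn.* 5 (2011), 593–608.
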